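\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cR}{\mathcal R}

\title{Approximating Complete Interval Minors by Binary Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourneuf, Cocquet, Tang and Thomass\'e gave an $O(t\cdot mn^2)$-time algorithm which either finds $K_t$ as an interval minor of an ordered graph or rules out $K_{f(t)}$, for a triply exponential function $f$. They derived it from a structure theorem, proved by iterating delayed decompositions.

We show that no structure theorem is needed. It is enough to test fewer than $n^2$ partitions, read off a binary search tree without looking at the edges. The analysis is one short induction, and gives $f(t)=2^{t-1}$ in time $O(\min(t^2,m)\cdot n^2)$. We also give a separate short proof of the structure theorem: ordered graphs with no $K_t$ interval minor have rank at most $7t-6$.
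\end{abstract}

\section{Introduction}

For fixed $t$, a $K_t$ minor can be detected in cubic time, by the work of Robertson and Seymour~\cite{RS95}. Estimating the size of a largest complete minor is another matter. Alon, Lingas and Wahl\'en~\cite{ALW07} achieved a factor $O(\sqrt n)$ in polynomial time, and one would like a guarantee which depends on the optimum alone. Bourneuf, Cocquet, Tang and Thomass\'e~\cite{BCTT25} obtained such a guarantee for interval minors, an ordered counterpart of minors due to Fox~\cite{Fox13}. This paper gives a simpler proof of their result, with better bounds.

An \emph{ordered graph} is a finite simple graph $G$ with linearly ordered vertices. We write $n$ and $m$ for its numbers of vertices and edges. An \emph{interval} is a nonempty set of consecutive vertices, and a \emph{$K_t$-model} is a family of $t$ disjoint intervals with an edge between every two of them. The graph $G$ contains $K_t$ as an \emph{interval minor} if it has a $K_t$-model. This agrees with the definition by contractions, since the intervals of a model can be enlarged until they partition $V(G)$.

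The structure theorem of~\cite{BCTT25} is phrased in terms of the following hierarchy. The class $\cR_0$ contains only the graph with no vertices, and $\cR_{r+1}$ consists of the ordered graphs produced from $\cR_r$ in one of three ways.
\begin{itemize}
\item \emph{Substitution closure.} Take any member of $\overline{\cR_r}$, the smallest class which contains $\cR_r$ and is closed under substitution. To \emph{substitute} $H$ for a vertex $v$ is to put a copy of $H$ at the place of $v$ in the order, with each of its vertices adjacent to all former neighbors of $v$.
\item \emph{Edge union.} Given $H,H'\in\cR_r$ on the same ordered vertex set, take the graph $H\oplus H'$ with edge set $E(H)\cup E(H')$.
\item \emph{Independent concatenation.} Given $H\in\cR_r$, add an independent set entirely before or entirely after $V(H)$, with arbitrary edges to $V(H)$.
\end{itemize}
The \emph{rank} of $G$ is the least $r$ with $G\in\cR_r$. The next theorem is proved in~\cite{BCTT25} with the bound $21t-19$.

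\begin{theorem}\label{thm:rank}
An ordered graph with no $K_t$ interval minor has rank at most $7t-6$.
\end{theorem}

The main result of~\cite{BCTT25} is the following theorem, with a triply exponential function in place of $2^{t-1}$ and with running time $O(t\cdot mn^2)$. As in that paper, the input consists of the sorted list of vertices and the list of edges, and operations on $O(\log n)$-bit words take constant time. In running times we assume $m\ge1$.

\begin{theorem}\label{thm:algo}
There is an algorithm with the following properties, on input an ordered graph $G$ and an integer $t\ge1$.
\begin{itemize}
\item When it answers Yes, it outputs a $K_t$-model of $G$.
\item When it answers No, $G$ has no $K_{2^{t-1}}$ interval minor.
\item Its running time is $O(\min(t^2,m)\cdot n^2)$.
\end{itemize}
\end{theorem}

The algorithm rests on one observation. Suppose that $G$ has a large model, and that we partition $V(G)$ into $t$ intervals, each containing an interval of this model. Then the partition is a $K_t$-model. So we only need a short list of partitions such that every family of $2^{t-1}$ disjoint intervals fits one of them in this way, and this problem does not involve the edges. To get the list, arrange the $n-1$ possible cutting points in a balanced binary search tree, and take all sets of $t-1$ points lying on a common branch.

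\subsection*{Relation to earlier work}

The only previous proof of either theorem that we know of is the one in~\cite{BCTT25}. It computes iterated delayed decompositions, shows that a deep recursion forces a large model, and then follows a large model down the recursion. The last step uses a dichotomy for interval families in trees, a Ramsey theorem for interval minors and a numerical recurrence. For Theorem~\ref{thm:algo}, Lemma~\ref{lem:cuts} replaces all three steps.

The problem solved by that lemma is essentially that of \emph{stabbing interval chains with tuples}, studied by Alon, Kaplan, Nivasch, Sharir and Smorodinsky~\cite{AKNSS08} in connection with weak $\varepsilon$-nets. The idea of cutting in the middle and keeping the side with half of the intervals comes from their work. We prove the version we need in full. Our contribution is to notice that it approximates complete interval minors, in time polynomial in both $n$ and $t$.

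Our proof of Theorem~\ref{thm:rank} keeps three ideas from the original one. Looped models and the distinction between left and right neighbors are from~\cite{BCTT25}. Splitting a tree into even and odd levels is due to Bourneuf and Thomass\'e~\cite{BT25}. Our tree is built by removing some vertices from an interval and recursing on the remaining pieces. Layerings of this kind are used to color ordered graphs, see Gishboliner, Kravtsov and Li~\cite[Section~7.3]{GKL26} and also~\cite[Section~5]{Coarse26}. The main simplification is to set aside an edge at each end of the order \emph{before} decomposing. A direct induction then works, without the modules, node types, delayed rank and lazy models of~\cite{BCTT25}.

\subsection*{Perspectives}

It is asked in~\cite{BCTT25} how far the approximation factor can be lowered, and whether the exact problem is fixed-parameter tractable. We make no progress on the second question. For the first, a natural next target is a polynomial $f$, perhaps by letting the edges guide the choice of the partitions.

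\subsection*{Organization of the paper}

Section~\ref{sec:rank} proves Theorem~\ref{thm:rank} and Section~\ref{sec:algo} proves Theorem~\ref{thm:algo}. Neither uses any outside result, and the two sections are independent. A reader interested in the algorithm can go straight to Section~\ref{sec:algo}.

\section{Bounded rank}\label{sec:rank}

In Section~\ref{subsec:decomp} we decompose an ordered graph along the boundaries of its intervals. In Section~\ref{subsec:looped} we show that the pieces exclude a smaller model.

We use two immediate properties of the rank. First, $\cR_r\subseteq\cR_{r+1}$. Second, each $\cR_r$ is closed under taking induced subgraphs, because each of the three operations preserves this property of a class.

\subsection{Decomposing along boundaries}\label{subsec:decomp}

Let $Y$ be an interval of $G$. Its \emph{boundary} $\partial Y$ is the set of vertices of $Y$ with a neighbor outside $Y$. An edge $uv$ with $u<v$ \emph{covers} the vertices $w$ with $u\le w\le v$. For $S\subseteq Y$, let $G(Y,S)$ be the ordered graph on $Y$ formed by the edges of $G[Y]$ which cover a vertex of $S$.

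\begin{lemma}\label{lem:decomp}
Let $r\ge2$ and let $W$ be an interval of $G$. If $G(Y,\partial Y)\in\cR_r$ for every interval $Y\subseteq W$, then $G[W]\in\cR_{r+2}$.
\end{lemma}

\begin{proof}
For an interval $Y\subseteq W$, set $S_Y=\partial Y$ if this set is nonempty, and $S_Y=\{\min Y\}$ otherwise. The graph $Q_Y=G(Y,S_Y)$ is always in $\cR_r$: in the second case all its edges contain $\min Y$, so two independent concatenations build it.

Form a tree of intervals with root $W$, in which the children of $Y$ are the maximal intervals contained in $Y\setminus S_Y$. It is finite since $S_Y\neq\emptyset$, and it has two properties.
\begin{enumerate}
\item[(a)] \emph{Each edge of $G[W]$ is in $Q_Y$ for some node $Y$.} Take the deepest node $Y$ containing both ends. They do not lie in a common child, so the edge covers a vertex of $S_Y$.
\item[(b)] \emph{If $Z$ is a grandchild of $Y$, then the vertices of $Z$ are isolated in $Q_Y$.} Let $X$ be the parent of $Z$. As $Z$ avoids $\partial X$, an edge with an end in $Z$ has both ends in $X$. The interval $X$ avoids $S_Y$, so this edge covers no vertex of $S_Y$.
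\end{enumerate}

For a node $Y$, let $H_Y$ be the graph on $Y$ formed by the edges of all $Q_X$, where $X$ is $Y$ or a descendant at even distance from $Y$. We show that $H_Y\in\overline{\cR_r}$ by induction from the leaves. In $Q_Y$, delete all but one vertex of each grandchild $Z$, which leaves a graph of $\cR_r$. Then substitute $H_Z$ for the remaining vertex of each $Z$. By~(b), the result is $H_Y$.

Let $H'$ be the graph on $W$ formed by the edges of the graphs $H_X$, where $X$ is a child of $W$. It arises by substituting these graphs into an edgeless graph, so $H'\in\overline{\cR_r}$ too. Thus $H_W,H'\in\cR_{r+1}$, and $G[W]=H_W\oplus H'$ by~(a).
\end{proof}

\subsection{Rank and looped models}\label{subsec:looped}

A model is \emph{looped} if each of its intervals contains both ends of some edge.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We prove by induction on $t$ that the bound holds as soon as $G$ has no looped $K_t$-model. Edgeless graphs have rank at most $1$. So assume that $G$ has an edge, which forces $t\ge2$.

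Let $A$ be the shortest initial interval containing an edge, let $B$ be the shortest final interval containing an edge, and let $W=V(G)\setminus(A\cup B)$. Consider an interval $Y\subseteq W$. Write $\partial Y=L\cup R$, where $L$ is the set of vertices of $Y$ with a neighbor before $Y$, and $R$ is the set of those with a neighbor after $Y$.

Suppose that $G(Y,L)$ has a looped $K_{t-1}$-model. Each of its intervals contains an edge of $G(Y,L)$, hence a vertex of $L$. It is therefore joined by an edge of $G$ to the interval $J$ of all vertices before $Y$. Moreover $J$ contains an edge, since $A\subseteq J$. Adding $J$ gives a looped $K_t$-model of $G$, a contradiction.

By induction, $G(Y,L)$ has rank at most $7t-13$, and by symmetry so does $G(Y,R)$. Their edge union $G(Y,\partial Y)$ has rank at most $7t-12$. By Lemma~\ref{lem:decomp}, $G[W]$ has rank at most $7t-10$, and this is also true if $W$ is empty. Finally, $A$ without its last vertex is independent, and so is $B\setminus A$ without its first vertex. Hence at most four independent concatenations turn $G[W]$ into $G$.
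\end{proof}

\section{Approximating the largest complete interval minor}\label{sec:algo}

In Section~\ref{subsec:tree} we construct the list of partitions, and in Section~\ref{subsec:algo} we test them. Throughout, the vertex set is $[n]=\{1,\dots,n\}$ with its usual order.

\subsection{A lemma on binary search trees}\label{subsec:tree}

A \emph{cut} is one of the $n-1$ numbers $\frac32,\frac52,\dots,n-\frac12$. A set of $k$ cuts divides $[n]$ into $k+1$ intervals, called its \emph{parts}. Let $T$ be a balanced binary search tree on the cuts: its root is a median cut, and its two subtrees are built in the same way from the smaller cuts and from the larger cuts. A set of cuts is \emph{vertical} if, of any two of its elements, one is an ancestor of the other.

The size of a subtree at least halves at each step down $T$, so every cut has at most $\log_2 n$ proper ancestors. A nonempty vertical set consists of its deepest cut and a subset of the proper ancestors of that cut. Hence \emph{there are fewer than $n^2$ nonempty vertical sets}.

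\begin{lemma}\label{lem:cuts}
Let $t\ge1$ and $N=2^{t-1}$, and let $I_1<\dots<I_N$ be disjoint intervals of $[n]$. There is a vertical set of $t-1$ cuts, each of whose $t$ parts contains some $I_j$.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=1$, take the empty set. For $t\ge2$, let $D$ be the set of cuts lying after $I_1$ and before $I_N$. It is a nonempty set of consecutive cuts, so some $c\in D$ is an ancestor of all the others. Indeed, walk down from the root: as long as the current node is not in $D$, all of $D$ lies in one of its two subtrees.

Either $I_{N/2}$ lies before $c$, or $I_{N/2+1}$ lies after $c$. The two cases are symmetric, so assume the first. Apply the induction hypothesis to $I_1,\dots,I_{N/2}$ to get a vertical set $C$ of $t-2$ cuts. Every cut of $C$ has one of these intervals on each side, so it belongs to $D$ and is smaller than $c$. Thus $C\cup\{c\}$ is vertical, and $c$ splits the last part of $C$ in two. The left piece still contains one of $I_1,\dots,I_{N/2}$, and the right piece contains $I_N$.
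\end{proof}

\subsection{The algorithm}\label{subsec:algo}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
For $t=1$ any vertex gives a model, so let $t\ge2$. If $m<\binom t2$, we answer No, which is correct because $2^{t-1}\ge t$. Otherwise we run the following procedure.
\begin{quote}
For each vertical set of $t-1$ cuts, test whether every two of its parts are joined by an edge. If some set passes the test, answer Yes and output its parts. If none does, answer No.
\end{quote}
When the answer is Yes, the output is a $K_t$-model by definition.

\begin{claim*}
If $G$ has a $K_{2^{t-1}}$-model, then the answer is Yes.
\end{claim*}

\begin{proof}[Proof of the Claim]
Apply Lemma~\ref{lem:cuts} to the intervals of the model. Any two parts of the resulting vertical set contain two distinct intervals of the model, so they are joined by an edge.
\end{proof}

\begin{claim*}
The procedure takes time $O(t^2n^2)$.
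\end{claim*}

\begin{proof}[Proof of the Claim]
In time $O(n^2)$, build $T$, the list of ancestors of each cut, the adjacency matrix $M$ of $G$, and the prefix sums $P(i,j)=\sum_{u\le i,\,v\le j}M_{uv}$ for $0\le i,j\le n$. The number of edges between two disjoint intervals $[a,b]$ and $[a',b']$ is
\[
P(b,b')-P(a-1,b')-P(b,a'-1)+P(a-1,a'-1),
\]
which takes constant time to evaluate. Enumerate the vertical sets by choosing a cut and $t-2$ of its proper ancestors. There are fewer than $n^2$ choices, and each is generated, sorted and tested in time $O(t^2)$.
\end{proof}

The procedure is only run when $m\ge\binom t2\ge t^2/4$, so the total time is $O(\min(t^2,m)\cdot n^2)$.
\end{proof}

\begin{remark}
A vertical set has $O(\log n)$ elements, so the vertical sets of all sizes can be tested in time $O(n^2\log^2 n)$. If the largest complete interval minor of $G$ has size $k$, this finds one of size at least $\lfloor\log_2 k\rfloor+1$.
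\end{remark}

\end{document}
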